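\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{step}{Step}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\Gamma}
\newcommand{\GF}{\Gamma_{F,\ell}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Yb}{\overline{Y}_{F}}
\newcommand{\Sbar}{\overline{S}}
\newcommand{\V}{\mathcal{V}}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\aut}{Aut}

\begin{document}

\title{A short proof of the corank spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma's corank spectral sequence computes the edge Hodge components of the cohomology
of a locally symmetric variety from the cohomology of arithmetic groups attached to its cusps.
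We give a short proof of this theorem.
The part of Deligne's weight complex belonging to one cusp computes the compactly supported cohomology
of a local system on an aspherical manifold,
so the $E^1$ page is given by Poincar\'e duality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Consider the quotient $X=\D/\G$ of an $n$-dimensional Hermitian symmetric domain by a neat arithmetic group.
It is a smooth quasi-projective variety, so $H^k(X)$ carries a Hodge filtration $F^{\bullet}$ and a weight filtration $W_{\bullet}$.
For $k\geq n$, the subspace $F^nH^k(X)$ forms an edge of the Hodge triangle.
Ma described its weight graded quotients, first for $k=n$ in \cite{Ma1},
and then for all $k$ in \cite{Ma2} by means of a spectral sequence built from the cusps.
Our aim is to give a shorter proof of the second result.

We use the notation of \cite{Ma2}.
Thus $\mathbb{G}$ is a connected $\Q$-simple group of $\Q$-rank $r$ with $\mathbb{G}(\R)^{\circ}=\aut(\D)^{\circ}$,
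and $\G\subset\mathbb{G}(\Q)\cap\mathbb{G}(\R)^{\circ}$.
A \textit{cusp} is a proper rational boundary component of $\D$,
and $F'\succ F$ means that $F$ lies in the boundary of $F'$.
Fix a maximal chain of cusps $F_1\succ\cdots\succ F_r$.
A cusp has \textit{corank} $i$ if it is $\mathbb{G}(\Q)$-equivalent to $F_i$,
and $\mathcal{C}(i)$ is a set of representatives for the cusps of corank $i$ modulo $\G$.

Three objects attached to a cusp $F$ enter the statement.
The first is the real vector space $U(F)$, the center of the unipotent radical of the stabilizer of $F$.
Its dimension is written $n(i)$ when $F$ has corank $i$, and $0=n(0)<n(1)<\cdots<n(r)\leq n$.
The second is the image $\GF\subset{\rm GL}(U(F))$ of the stabilizer of $F$ in $\G$.
The third is the boundary Kuga variety $Y_F$, on which $\GF$ acts (\S\ref{ssec: stabilizer}).
By birational invariance, $\GF$ acts on $H^0(\Omega^p_{\Yb})$ for any smooth projective model $\Yb$ of $Y_F$.

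Let $\Xb$ be a smooth projective toroidal compactification of $X$
whose boundary $D$ is a simple normal crossing (SNC) divisor.
The quotient of $H^0(\Omega^p_{\Xb})$ by the forms restricting to zero on every component of $D$
is denoted by $H^0(\Omega^p_X)_{\rm Eis}$.
Finally, $d(p)$ is the largest $i\in\{0,\dots,r\}$ with $n(i)\leq n-p$,
and $V^{\ast}$ is the conjugate dual of a complex vector space $V$.

\begin{theorem}[{Ma \cite[Theorem 4.1]{Ma2}}]\label{thm: main}
For each $0\leq p<n$ there is a first-quadrant homological spectral sequence
\begin{equation}\label{eqn: ss}
E^1_{i,j}=\bigoplus_{F\in\mathcal{C}(i)}H^{n(i)-i-j}\bigl(\GF,H^0(\Omega^p_{\Yb})^{\ast}\bigr)
\quad\Rightarrow\quad E^{\infty}_{i+j}.
\end{equation}
Its abutment satisfies
\begin{equation}\label{eqn: abutment}
E^{\infty}_m\simeq\Gr^W_{2n-p}F^nH^{2n-p-m}(X)\qquad(m\geq2),
\end{equation}
and in degree $1$ it fits into an exact sequence
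\begin{equation}\label{eqn: m=1}
0\to\Gr^W_{2n-p}F^nH^{2n-p-1}(X)\to E^{\infty}_1\to H^0(\Omega^p_X)_{\rm Eis}^{\ast}\to0.
\end{equation}
The term $E^1_{i,j}$ vanishes unless
\begin{equation}\label{eqn: range}
1\leq i\leq d(p),\qquad 0\leq j\leq n(i)-i.
\end{equation}
\end{theorem}

Two ideas in our proof are taken from \cite{Ma2}.
The spectral sequence comes from filtering Deligne's weight complex by corank,
and holomorphic forms on the boundary strata are compared with those on $\Yb$ by stable birational invariance.
The difference lies in the computation of the $E^1$ page, which occupies most of the original proof.

There, the weight complex is viewed as the chain complex of a cosheaf on the dual complex of $D$.
The part belonging to $F$ is lifted to an infinite simplicial pair,
whose compactly supported cochains are shown to form a free resolution over $\GF$.
As this pair is not locally finite along its boundary,
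exactness is obtained by constructing a second pair inside the barycentric subdivision,
a homeomorphism between the two interiors,
and a quasi-isomorphism between the two cochain complexes,
the last by a Mayer--Vietoris induction over orbits of simplices.
This also requires an extra condition on the fans (\cite[\S4.3 and Appendix A]{Ma2}).

We work instead on the quotient
\[
M_F=C(F)/\GF
\]
of the \emph{open} homogeneous cone $C(F)\subset U(F)$.
It is an oriented manifold and a classifying space for $\GF$, and the fan cuts it into finitely many open cells.
These cells need not form a CW complex, but they still compute cohomology with compact support.
If we take coefficients in the local system with fiber $H^0(\Omega^p_{\Yb})$,
the resulting complex is exactly the $F$-part of the weight complex.
Poincar\'e duality on $M_F$ then gives \eqref{eqn: ss}.
The boundary of $C(F)$ never has to be triangulated or retracted,
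and none of the constructions in the previous paragraph is needed.

The closest earlier argument concerns the case $p=0$, where the coefficients are constant.
The manifolds $M_F$ are then used as the strata of the tropicalization of $X$.
This point of view is due to Odaka and Oshima \cite[\S2.4]{OO}.
The corresponding spectral sequence in Borel--Moore homology appears in
Brown--Chan--Galatius--Payne \cite{BCGP} for $\mathcal{A}_g$,
and in Assaf--Brandt--Bruce--Chan--Vlad \cite[Theorem B and Remark 1.23]{ABBCV} for locally symmetric varieties.
We carry this use of $M_F$ over to all $p$ by allowing local coefficients.
Computing the cohomology of an arithmetic group from a cone decomposition is itself classical;
see for instance \cite{Ash}, \cite{LS}.

The standard facts that we use are stated in \S\ref{sec: MHS} and \S\ref{sec: toroidal}.
Theorem \ref{thm: main} is proved in \S\ref{sec: proof}, without appeal to any result of \cite{Ma2}.
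Two remarks are added in \S\ref{sec: complement}.

\section{Mixed Hodge theory}\label{sec: MHS}

Number the irreducible components of $D$.
Let $D(m)$ be the disjoint union of their $m$-fold intersections, with $D(0)=\Xb$.
A connected component $Z$ of $D(m)$ is contained in exactly $m$ components of $D$.
If we omit the $j$-th of them, the intersection of the others has a unique connected component $Z_j$ containing $Z$.
With $p$ fixed, define a cochain complex $K^{\bullet}$ by
\begin{equation}\label{eqn: K}
K^m=H^0(\Omega^p_{D(m)}),\qquad(\delta\alpha)_Z=\sum_j(-1)^j\,\alpha_{Z_j}|_Z.
\end{equation}

\begin{lemma}\label{lem: weight}
For every $m\geq0$, the space $H^m(K^{\bullet})^{\ast}$ is isomorphic to $\Gr^W_{2n-p}F^nH^{2n-p-m}(X)$.
\end{lemma}

\begin{proof}
Deligne's weight spectral sequence degenerates at $E_2$ (\cite[\S3.2]{De}, \cite[Chapters 4 and 5]{PS}).
In its form with compact support, this says that the Hodge structure $\Gr^W_pH_c^{p+m}(X)$
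is the $m$-th cohomology of the complex $H^p(D(\bullet))$, with differential as in \eqref{eqn: K}.
Its $(p,0)$-component is therefore $H^m(K^{\bullet})$.
By Poincar\'e duality, the conjugate $(0,p)$-component is dual to the $(n,n-p)$-component of $\Gr^W_{2n-p}H^{2n-p-m}(X)$.
The latter is the whole $F^n$-part, since $F^{n+1}=0$.
\end{proof}

\section{Toroidal compactifications}\label{sec: toroidal}

Our references are \cite{BB} and \cite[Chapters II--IV]{AMRT},
together with \cite[Chapter 9]{Pi} for the algebraic structure of the boundary strata.
A longer summary can be found in \cite[\S3]{Ma2}.

\subsection{Stabilizer of a cusp}\label{ssec: stabilizer}

Let $F$ be a cusp of corank $i$, and let $\G(F)$ be its stabilizer in $\G$.
The space $U(F)$ contains an open convex homogeneous cone $C(F)$, on which $\aut(C(F))$ acts properly.
The group $\GF$ preserves both $C(F)$ and the lattice $U(F)\cap\G$.
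It inherits neatness from $\G$:
the eigenvalues of each of its elements generate a torsion-free subgroup of $\C^{\times}$.

The Siegel domain realization presents $\D$ as a family of tube domains, each a translate of $U(F)+\sqrt{-1}\,C(F)$.
The Kuga variety $Y_F$ is the quotient of the base of this family by the kernel $\G(F)'$ of $\G(F)\to\GF$.
It is a smooth quasi-projective variety of dimension $n-n(i)$ with an algebraic action of $\GF$.

Let $\mathbb{L}_F$ be the image in ${\rm GL}(U(F))$ of the parabolic $\Q$-subgroup attached to $F$.
This is a connected reductive group containing $\GF$ as an arithmetic subgroup,
and $C(F)$ is the quotient of $\mathbb{L}_F(\R)^{\circ}$ by a maximal compact subgroup.
The $\Q$-root system of $\mathbb{G}$ has type $C_r$ or $BC_r$.
In standard coordinates $e_1,\dots,e_r$, a maximal $\Q$-split torus of the parabolic subgroup
acts on $U(F)$ with the weights $e_a+e_b$, $1\leq a\leq b\leq i$.
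In particular, $\mathbb{L}_F$ has $\Q$-rank at least $i$.

\subsection{Structure of the boundary}\label{ssec: boundary}

Let $\Sigma=(\Sigma_F)_F$ be the $\G$-admissible collection of regular fans that defines $\Xb$.
(For the existence of a projective $\Xb$ with SNC boundary, see \cite[Theorem 9.21]{Pi} or \cite[Appendix]{Ma1}.)
Through the inclusions $\Sigma_{F'}\subset\Sigma_F$ for $F'\succ F$, we regard $\Sigma$ as a single $\G$-set of simplicial cones.
The relative interior $\sigma^{\circ}$ of a nonzero cone $\sigma$ lies in $C(F)$ for exactly one cusp $F$.
We then say that $\sigma$ is an \textit{$F$-cone}, and give it the corank of $F$.
The construction of $\Xb$ has the following properties.

\begin{itemize}
\item[(T1)]
The cone $C(F)$ is the disjoint union of the interiors of the $F$-cones,
and a compact subset of $C(F)$ meets only finitely many $F$-cones.
A nonzero face of an $F$-cone is either an $F$-cone, or has smaller corank and is disjoint from $C(F)$.

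\item[(T2)]
The variety $\Xb$ is the disjoint union of irreducible strata $S_{\sigma}$,
one for each of the finitely many $\G$-orbits of cones, with $S_0=X$.
Near a point of $S_{\sigma}$, the divisor $D$ is a union of coordinate hyperplanes, one for each ray of $\sigma$.
The points lying on exactly the hyperplanes indexed by the rays of a face $\tau$ belong to $S_{\tau}$.

\item[(T3)]
The partial compactification $\mathcal{Y}_F$ of $\D/\G(F)'$ defined by $\Sigma_F$
is a complex manifold with a $\GF$-action and holomorphic maps
\[
\Xb\stackrel{q}{\longleftarrow}\mathcal{Y}_F\stackrel{\pi}{\longrightarrow}Y_F,
\]
where $q$ is invariant and $\pi$ is equivariant.
Each $F$-cone $\sigma$ has a toric stratum $O_{\sigma}\subset\mathcal{Y}_F$, and $\gamma O_{\sigma}=O_{\gamma\sigma}$.
If an $F$-cone $\tau$ is a face of $\sigma$, the closure $\overline{O}_{\tau}$ is a submanifold containing $O_{\sigma}$.
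The map $q$ sends $O_{\sigma}$ isomorphically onto $S_{\sigma}$, and
\[
\pi_{\sigma}:=\pi\circ(q|_{O_{\sigma}})^{-1}\colon S_{\sigma}\to Y_F
\]
is an algebraic principal bundle under a torus.
\end{itemize}

By (T2), the connected components of $D(m)$ are the closures $\Sbar_{\sigma}$ with $\dim\sigma=m$.
Since the components of $D$ are smooth, distinct rays of a cone correspond to distinct components.
Our numbering therefore orders the rays of every cone, compatibly with faces and with the action of $\G$.
Write $\sigma_j$ for the facet of $\sigma$ that omits the $j$-th ray.
For $Z=\Sbar_{\sigma}$, the component $Z_j$ in \eqref{eqn: K} is $\Sbar_{\sigma_j}$, again by (T2).

\section{The corank spectral sequences}\label{sec: proof}

We now prove Theorem \ref{thm: main}.
As in \cite{Ma2}, the range \eqref{eqn: range} follows from the form of the terms in \eqref{eqn: ss}, and we settle it first.
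Let $F$ have corank $i\geq1$.
If $i>d(p)$, then $\dim Y_F<p$, so the coefficients vanish.
If $j>n(i)-i$, the cohomological degree is negative.
For $j<0$ we use the theorem of Borel and Serre \cite[\S11.4]{BS}:
a torsion-free arithmetic subgroup of a connected reductive $\Q$-group $\mathbb{L}$
has cohomological dimension $\dim(\mathbb{L}(\R)/K_{\infty})-{\rm rank}_{\Q}\mathbb{L}$,
where $K_{\infty}$ is a maximal compact subgroup.
By \S\ref{ssec: stabilizer}, this number is at most $n(i)-i$ for $\GF$, so the terms with $j<0$ vanish too.

\subsection{Corank filtration}\label{ssec: filtration}

Let $K_+^{\bullet}\subset K^{\bullet}$ be the subcomplex of terms of degree $\geq1$.
By \S\ref{ssec: boundary}, an element of $K_+^m$ is a family of forms
$\alpha_{\sigma}\in H^0(\Omega^p_{\Sbar_{\sigma}})$, indexed by the $m$-dimensional cones,
with $\alpha_{\gamma\sigma}=\alpha_{\sigma}$ for all $\gamma\in\G$.
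Let $\Fil^i\subset K_+^{\bullet}$ consist of the families that vanish on all cones of corank $<i$.
This is a subcomplex by (T1).

An element of $\G$ taking one $F$-cone to another stabilizes $F$,
and a face of an $F$-cone with the same corank is an $F$-cone.
Hence
\begin{equation}\label{eqn: graded}
\Fil^i/\Fil^{i+1}=\bigoplus_{F\in\mathcal{C}(i)}K_F^{\bullet},
\end{equation}
where $K_F^{\bullet}$ is the complex of $\GF$-invariant families $(\alpha_{\sigma})$ indexed by the $F$-cones, with
\[
(\delta\alpha)_{\sigma}=\sideset{}{'}\sum_j(-1)^j\,\alpha_{\sigma_j}|_{\Sbar_{\sigma}}.
\]
Here and below, the prime restricts a sum to those $j$ for which $\sigma_j$ is an $F$-cone.

\subsection{The $E^1$ page}\label{ssec: E1}

Everything now rests on the following computation.

\begin{proposition}\label{prop: E1}
If $F$ has corank $i$, then for every $m$
\[
H^m(K_F^{\bullet})^{\ast}\simeq H^{n(i)-m}\bigl(\GF,H^0(\Omega^p_{\Yb})^{\ast}\bigr).
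\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The chain complex $(K_+^{\bullet})^{\ast}$ has the finite increasing filtration $(K_+^{\bullet}/\Fil^{i+1})^{\ast}$.
By \eqref{eqn: graded}, the associated spectral sequence is
\[
E^1_{i,j}=\bigoplus_{F\in\mathcal{C}(i)}H^{i+j}(K_F^{\bullet})^{\ast}
\quad\Rightarrow\quad
E^{\infty}_{i+j}=H^{i+j}(K_+^{\bullet})^{\ast}.
\]
Proposition \ref{prop: E1} turns this into \eqref{eqn: ss}.
For $m\geq2$ we have $H^m(K_+^{\bullet})=H^m(K^{\bullet})$, so \eqref{eqn: abutment} is Lemma \ref{lem: weight}.
In degree $1$ there is the exact sequence
\[
0\to\delta K^0\to H^1(K_+^{\bullet})\to H^1(K^{\bullet})\to0,
\]
and $\delta K^0\simeq H^0(\Omega^p_X)_{\rm Eis}$ by definition.
Its conjugate dual is \eqref{eqn: m=1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: E1}]
Put
\[
G=\GF,\qquad V=H^0(\Omega^p_{\Yb}),\qquad C=C(F),\qquad M=C/G,
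\]
where $G$ acts on $V$ by $\gamma\omega=(\gamma^{-1})^{\ast}\omega$.
Being discrete and torsion-free, $G$ acts on $C$ freely and properly discontinuously.
It also permutes the $F$-cones freely,
since an element preserving $\sigma$ fixes the sum of the primitive generators of $\sigma$, which lies in $C$.
Each element of $G$ has determinant $\pm1$ on $U(F)$, and neatness excludes $-1$.
As $C$ is convex, $M$ is an oriented manifold of dimension $n(i)$ and a $K(G,1)$.

Let $\V$ be the local system on $M$ defined by $V$.
Poincar\'e duality with local coefficients (\cite[\S3.3]{Di}) gives
\[
H_c^m(M,\V)^{\ast}\simeq H^{n(i)-m}(M,\V^{\ast})=H^{n(i)-m}(G,V^{\ast}).
\]
So it suffices to show that $K_F^{\bullet}$ computes $H_c^{\bullet}(M,\V)$.
We compare both with the complex $A^{\bullet}$ in which
$A^m$ is the space of $G$-equivariant maps $f$ from the set of $m$-dimensional $F$-cones to $V$, and
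\[
(\delta f)(\sigma)=\sideset{}{'}\sum_j(-1)^jf(\sigma_j).
\]

\begin{step}
The complexes $A^{\bullet}$ and $K_F^{\bullet}$ are isomorphic.
\end{step}

A principal torus bundle is Zariski locally trivial,
so $\pi_{\sigma}$ is birationally a projection $\Yb\times\mathbb{P}^k\to\Yb$.
Holomorphic forms are birational invariants of smooth projective varieties, and $\mathbb{P}^k$ has none of positive degree.
Hence $\pi_{\sigma}^{\ast}\colon V\to H^0(\Omega^p_{\Sbar_{\sigma}})$ is an isomorphism,
and any family of forms indexed by the $F$-cones can be written uniquely as $\alpha_{\sigma}=\pi_{\sigma}^{\ast}f(\sigma)$.
By (T3) we have $\pi_{\gamma\sigma}=\gamma\circ\pi_{\sigma}$.
Thus $\alpha_{\gamma\sigma}=\alpha_{\sigma}$ if and only if $f(\gamma\sigma)=\gamma f(\sigma)$,
which identifies $K_F^m$ with $A^m$.

Let an $F$-cone $\tau$ be a facet of $\sigma$, and let $\omega\in V$.
On the manifold $\overline{O}_{\tau}$, which $q$ maps into $\Sbar_{\tau}$,
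consider the holomorphic forms $q^{\ast}(\pi_{\tau}^{\ast}\omega)$ and $\pi^{\ast}\omega$.
They agree on the dense open subset $O_{\tau}$, hence everywhere.
Restricting them to $O_{\sigma}$ gives
$(\pi_{\tau}^{\ast}\omega)|_{\Sbar_{\sigma}}=\pi_{\sigma}^{\ast}\omega$.
So the two differentials correspond.

\begin{step}
The cohomology of $A^{\bullet}$ is $H_c^{\bullet}(M,\V)$.
\end{step}

By (T1), the sets $\sigma\cap C$ form a locally finite closed covering of $C$ as $\sigma$ runs over the $F$-cones.
Therefore the union $C_m$ of those with $\dim\sigma\leq m$ is closed,
and $C_m-C_{m-1}$ is the topological disjoint union of the cells $\sigma^{\circ}$ of dimension $m$.
Put $M_m=C_m/G$.
Since $G$ permutes the cells freely, $M_m-M_{m-1}$ is a finite disjoint union of open $m$-cells, one for each orbit.

The ordered primitive generators of $\sigma$ identify $\sigma^{\circ}$ with $(0,\infty)^m$,
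and so orient the cells in a $G$-invariant way.
The pullback of $\V$ to $C$ is the constant sheaf $V$.
Hence $H_c^k(M_m-M_{m-1},\V)=0$ for $k\neq m$, and integration over the cells $\sigma^{\circ}$ gives
\[
H_c^m(M_m-M_{m-1},\V)\simeq A^m.
\]
The spectral sequence in compactly supported cohomology for the closed filtration $M_{\bullet}$ thus has a single row.
It follows that $H_c^{\bullet}(M,\V)$ is the cohomology of the spaces $A^m$ with respect to the connecting maps $A^{m-1}\to A^m$.

To evaluate a connecting map at an $m$-dimensional $F$-cone $\sigma$, pull back along $\sigma\cap C\to M$.
This map is proper, because the translates $\gamma\sigma\cap C$, $\gamma\in G$, form a locally finite family.
The preimage of $M_m-M_{m-2}$ is the manifold with boundary obtained from $\sigma^{\circ}=(0,\infty)^m$
by adding $\sigma_j^{\circ}$ for each facet $\sigma_j$ that is an $F$-cone.
The boundary orientation of $\sigma_j^{\circ}$, where the $j$-th coordinate vanishes, is $(-1)^j$ times its given orientation.
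By Stokes' formula, the image of $f\in A^{m-1}$ takes the value $\sum'_j(-1)^jf(\sigma_j)$ at $\sigma$.
So the connecting map is $\delta$, which finishes Step 2 and the proof of the proposition.
\end{proof}

\section{Complements}\label{sec: complement}

\subsection{Corank zero}

One may count $\D$ as a cusp of corank $0$, with the single cone $\{0\}$,
and filter $K^{\bullet}$ in place of $K_+^{\bullet}$.
This adds the term $E^1_{0,0}=H^0(\Omega^p_{\Xb})^{\ast}$ to \eqref{eqn: ss}.
By Lemma \ref{lem: weight}, the abutment is then given by the formula \eqref{eqn: abutment} for all $m\geq0$.

\subsection{Orientation}

Neatness was used not only to make $M_F$ a manifold, but also to orient it.
For this reason \eqref{eqn: ss} does not extend verbatim to non-neat groups (compare \cite[\S5.4]{Ma2}).
For example, if $X=\mathcal{A}_2$ and $F$ has corank $2$,
then $\GF={\rm PGL}(2,\Z)$ contains elements reversing the orientation of $U(F)\simeq\R^3$.
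For $p=0$, the formula \eqref{eqn: ss} would give $E^{\infty}_3=E^1_{2,1}=\C$, whereas $\Gr^W_6H^3(\mathcal{A}_2)=0$.
This vanishing, and the twist by the orientation character that accounts for it, can be found in \cite{ABBCV}.

\end{document}
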